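\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Soliton resolution outside an obstacle]{Soliton resolution without symmetry for the focusing supercritical wave equation outside an obstacle}
\author{Claude}
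\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing wave equation with a power $p>5$ outside a star-shaped obstacle of $\R^3$, with Dirichlet boundary condition and without symmetry. We prove that every finite energy solution which stays bounded in $L^\infty$ is the sum of a linear wave and of a term that converges, in the energy space, to a compact connected set of stationary solutions. Such a decomposition was known for radial solutions outside a ball. We deduce that a generic solution either scatters or is unbounded.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}

Let $K\subset\R^3$ be a smooth compact obstacle, which contains the origin in its interior and is star-shaped with respect to it. Let $\Omega=\R^3\setminus K$ and let $p>5$ be a real number. We consider real solutions of
\begin{equation}\label{NLW}
\Box u:=(\partial_t^2-\Delta)u=f(u):=|u|^{p-1}u\quad\text{in }\Omega,\qquad u_{|\partial\Omega}=0 .
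\end{equation}
The energy space is $\HH=\dot H^1_0(\Omega)\times L^2(\Omega)$. By a \emph{solution} on an interval $I$ we mean a distributional solution such that $\vec u=(u,\partial_tu)\in C^0(I,\HH)$ and $u\in L^\infty(J\times\Omega)$ for all compact $J\subset I$. Its energy
$$E(\vec u)=\frac12\int_\Omega|\nabla u|^2+\frac12\int_\Omega(\partial_tu)^2-\frac1{p+1}\int_\Omega|u|^{p+1}$$
is constant. We call the solution \emph{bounded} if $u\in L^\infty(I\times\Omega)$. The set of stationary solutions is
$$\QQ=\{Q\in\dot H^1_0(\Omega)\cap L^\infty(\Omega):\ -\Delta Q=f(Q)\}.$$
By standard semigroup theory, \eqref{NLW} is locally well-posed in
$$\HH^2=\{(u_0,u_1)\in\HH:\ \Delta u_0\in L^2(\Omega),\ u_1\in \dot H^1_0(\Omega)\},$$
and a maximal solution is global if it stays bounded in $L^\infty$.

When $K$ is a ball, $p$ is an odd integer and $u$ is radial, the dynamics are well understood. Duyckaerts and Yang proved in \cite{DY21} that every global solution is asymptotically the sum of a stationary solution and a linear wave. In \cite{DY24} they showed that the data attracted by a given nonzero stationary solution form a manifold of finite codimension. Both works depend on the symmetry, which makes the problem subcritical and reduces the stationary equation to an ordinary differential equation. Without symmetry, \eqref{NLW} is focusing and energy-supercritical, and $\QQ$ is not classified. In \cite{DY24} this problem is regarded as inaccessible to existing methods, and the radial theory is proposed as a first step towards it. Our main result describes all its bounded solutions.

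\begin{theorem}[Soliton resolution]\label{T:main}
Let $u$ be a bounded solution of \eqref{NLW} on $[0,\infty)$. Then there exist a solution $u_L$ of the linear wave equation in $\Omega$, with Dirichlet condition and data in $\HH$, and a nonempty set $\KK\subset\QQ$, compact and connected in $\dot H^1_0(\Omega)$, such that
\begin{equation}\label{resolution}
\lim_{t\to\infty}\ \inf_{Q\in\KK}\big\|\vec u(t)-\vec u_L(t)-(Q,0)\big\|_{\HH}=0 .
\end{equation}
Moreover $E(\vec u)=E(Q,0)+\frac12\|\vec u_L(0)\|_{\HH}^2$ for all $Q\in\KK$.
\end{theorem}

The convergence is strong and holds along all times. We assume nothing on the stationary solutions, on the size or the decay of the data, or on the growth of any Sobolev norm. In the radial setting of \cite{DY21}, all global solutions turn out to be bounded, so our assumption excludes none of them.

If $\KK$ contains an isolated point $Q$ of $\QQ$, then $\KK=\{Q\}$ and \eqref{resolution} has exactly the form obtained in \cite{DY21}. When $\KK=\{0\}$ we say that $u$ \emph{scatters}. Nonzero stationary solutions exist outside any obstacle if $p$ is close to $5$ \cite{DPMW}. Outside a ball there are nonradial ones for suitable $p$ \cite{GP}, and rotations then produce continua in $\QQ$.

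Our second result is a counterpart, without symmetry, of the instability proved in \cite{DY24}. It needs no nondegeneracy assumption.

\begin{theorem}[Generic dichotomy]\label{T:generic}
The set of data in $\HH^2$ whose solution is defined and bounded on $[0,\infty)$, and does not scatter, is meagre in $\HH^2$. Thus for generic data, either $u$ scatters or $\limsup_{t\to T_+}\|u(t)\|_{L^\infty}=\infty$, where $T_+\le\infty$ is the maximal time of existence.
\end{theorem}

We do not describe unbounded solutions, and we do not exclude unbounded global ones. We also do not know whether $\KK$ can contain more than one point.

\subsection{Related works}

Equation \eqref{NLW} outside a ball was also studied by Bizo\'n and Maliborski \cite{BM}. The proof in \cite{DY21} uses the channels of energy of Duyckaerts, Kenig and Merle \cite{DKM13}, who also proved that radial solutions of the supercritical equation on $\R^3$ with bounded critical norm scatter \cite{DKM14}. In the radial case, the solutions that do not radiate outside a wave cone depend on one parameter. Without symmetry they form an infinite dimensional family, see C\^ote and Laurent \cite{CL} for $p=5$.

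For the critical focusing equation on the whole space, without symmetry, resolution along one sequence of times is due to Duyckaerts, Jia, Kenig and Merle \cite{DJKM}. Their proof uses a monotonicity formula tied to the critical exponent. In dimension $3$, Chen, Holmer and Shen \cite{CHS2} recently obtained it along a subsequence of any sequence of times, and classified the solutions with the compactness property. They also showed that the profile may drift forever along a family of stationary solutions \cite{CHS1}. This suggests that a limit set, as in Theorem \ref{T:main}, is the natural formulation. For the defocusing critical equation, see \cite{JLSX} on nonradial center stable manifolds in the presence of a potential, and \cite{LL} on scattering outside obstacles.

Several of our tools are adapted from earlier work. We use the concavity argument of Levine \cite{Le} to bound global solutions, as in \cite{Ca,DKM13}. The use of Duhamel's formula in both time directions is as in \cite{Tao}, and the selection of a minimal solution follows \cite{KM}. Lemma \ref{L:linear} applies the method of Agmon and Nirenberg \cite{AN}. Its unique continuation statement is a variant of results of Alexakis, Schlue and Shao \cite{ASS,AS}.

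\subsection{Outline of the article}

In Section \ref{S:prelim} we recall some linear theory and show that a bounded solution is bounded in $\HH$. In Section \ref{S:nonrad} we prove that the potential energy cannot stay near a wave cone. It follows that all limits of translates of $u$ are nonradiative.

Section \ref{S:rigid} contains the rigidity argument. The difference between a localized nonradiative solution and its translate by a vector $a$ has an expansion at spatial infinity. The leading coefficient is additive in $a$, and remains bounded when $a$ moves along the solution. In that direction it must therefore vanish, at every order, and unique continuation applies. This excludes any concentration far from the obstacle. Near the obstacle it shows that the limits are stationary. We prove Theorem \ref{T:main} in Section \ref{S:resol} and Theorem \ref{T:generic} in Section \ref{S:instab}.

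\section{Preliminaries}\label{S:prelim}

We extend functions on $\Omega$ by zero, so that $\HH\subset\HH_0:=\dot H^1(\R^3)\times L^2(\R^3)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $\HH_0$, and $\|\cdot\|_q$ for the $L^q$ norm. The linear wave groups on $\HH$ and $\HH_0$ are $S(t)$ and $S_0(t)$. Fix $R_0$ with $K\subset\{|x|<R_0/2\}$, and a smooth function $\chi$, $0\le\chi\le1$, equal to $0$ for $|x|\le R_0/2$ and to $1$ for $|x|\ge R_0$.

\subsection{Linear waves outside the obstacle}

We use two classical results, see \cite[Chapter V]{LP} and \cite{LMP}.

First, for each sign and each $\phi_0\in\HH_0$ there is $\phi\in\HH$ with $\|S(t)\phi-S_0(t)\phi_0\|\to0$ as $t\to\pm\infty$, and $\phi_0\mapsto\phi$ is unitary onto $\HH$. The local energy of a free wave tends to $0$. Hence $S(t)\phi\wto0$, and for any bounded curve $\vec u$ in $\HH$:
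\begin{equation}\label{equiv}
\begin{gathered}
S(-t)\vec u(t)\text{ converges weakly (resp. weakly to $0$) as }t\to\pm\infty\\
\text{if and only if }S_0(-t)\chi\vec u(t)\text{ does.}
\end{gathered}
\end{equation}

Second, for $R\ge R_0$ let $\mathcal D_\pm$ be the space of $\psi\in\HH_0$ such that $S_0(t)\psi$ vanishes for $|x|<R\pm t$, $\pm t\ge0$. Then $\mathcal D_\pm\subset\HH$ and $S(t)=S_0(t)$ on $\mathcal D_\pm$ for $\pm t\geq0$. Let $\Pi_\pm$ be the orthogonal projection on $\mathcal D_\pm$. Since $K$ is star-shaped, the operator norm of $(1-\Pi_+)S(t)(1-\Pi_-)$ decays exponentially as $t\to+\infty$. We choose $T_R$ such that it is at most $1/2$ at $t=2T_R$. We also set
$$\Gamma(t_0,R)=\{(t,x):\ |x|>R+|t-t_0|\}.$$
Norms on this set are always restricted to the times at which the function is defined.

\begin{lemma}\label{L:LP}
Let $\vec v\in C^0(I,\HH)$ solve $\Box v=F\in L^1_{\rm loc}(I,L^2(\Omega))$, and let $T=T_R$. If $[t_0-T,t_0+T]\subset I$, then
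\begin{equation}\label{LP1}
\|\vec v(t_0)\|\le2\sum_\pm\|\Pi_\pm\vec v(t_0\pm T)\|+2\int_{t_0-T}^{t_0+T}\|F(t)\|_2\,dt .
\end{equation}
If $\psi\in\mathcal D_\pm$, $\|\psi\|\le1$, and $t,t_1\in I$ satisfy $\pm(t-t_1)\ge0$, then
\begin{equation}\label{LP2}
\big|\langle\vec v(t_1),\psi\rangle-\langle\vec v(t),S(t-t_1)\psi\rangle\big|\le\|F\|_{L^1L^2(\Gamma(t_1,R))}.
\end{equation}
\end{lemma}
\begin{proof}
For $\phi\in\HH$ we have
$$S(T)\phi=\Pi_+S(T)\phi+(1-\Pi_+)S(2T)\big(\Pi_-+(1-\Pi_-)\big)S(-T)\phi .$$
Hence $\|\phi\|\le\sum_\pm\|\Pi_\pm S(\pm T)\phi\|+\frac12\|\phi\|$, and \eqref{LP1} follows by Duhamel's formula. The same formula and the support of $S(t-t_1)\psi$ give \eqref{LP2}.
\end{proof}

\subsection{Boundedness in the energy space}

\begin{proposition}\label{P:energy}
If $u$ is a bounded solution of \eqref{NLW} on $[0,\infty)$, then $\sup_{t\ge0}\|\vec u(t)\|<\infty$.
\end{proposition}
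\begin{proof}
Let $N=\|\vec u\|^2$ and $P=\int|u|^{p+1}=\frac{p+1}2N-(p+1)E$. Since $p>5$, $\frac23P\ge2N-C$. Since $u$ is bounded, $\|f(u)\|_2^2\lesssim P$, and thus $|N'|\lesssim N+1$. By Gronwall's lemma, it suffices to bound the mean of $N$ on some interval of bounded length around each large time.

\smallskip\noindent\emph{Step 1. The mean on $[0,t]$.} Let $u_0=u(0)$ and $y(t)=\|u(t)-u_0\|_2^2$, which is finite because $u(t)-u_0=\int_0^t\partial_tu$. By Young's inequality,
$$\frac{y''}2=\|u_t\|_2^2-\int\nabla u\cdot\nabla(u-u_0)+\int f(u)(u-u_0)\ge\|u_t\|_2^2-\frac32\|\nabla u\|_2^2+\frac23P-C .$$
Hence $y''\ge6\|u_t\|_2^2+\|\nabla u\|_2^2-C_1$ for some $C_1>0$, and $yy''\ge\frac32y'^2-C_1y$.

Suppose that $y'>2\sqrt{C_1y}$ at some time. As long as this holds, $yy''\ge\frac54y'^2$ and $y'/\sqrt y$ increases, so it holds forever. Then $y^{-1/4}$ is positive, concave and strictly decreasing on a half-line, which is absurd. Thus $y'\le2\sqrt{C_1y}$ for all $t$. This gives $y'\le2C_1t$, and then $\int_0^tN\le3C_1t$.

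\smallskip\noindent\emph{Step 2. Shorter intervals.} Let $\mu>0$, let $G=e^{\Delta/\mu^2}$ be the Dirichlet heat operator, and let $\delta=\frac12-\frac3{p+1}>0$. The kernel of $G$ is dominated by the free heat kernel, so
\begin{equation}\label{heat}
\|Gh\|_{p+1}\lesssim\min\big(\mu^\delta\|\nabla h\|_2,\ \mu^{1+\delta}\|h\|_2\big).
\end{equation}
Let $m=\int u_t\,(1-G)u$. By the spectral theorem, $|m|\le N/\mu$ and
$$m'\ge-\|\nabla u\|_2^2+P-\int f(u)\,Gu\ge N-C-C\|Gu\|_{p+1}^{p+1}.$$
Thus $m'\ge N-C_2$ whenever $\|Gu\|_{p+1}\le1$, with $C_2$ independent of $\mu$.

Let $\bar N=\max(3C_1,6C_2)$. Let $J$ be an interval of length $T$ on which the mean of $N$ is at most $\bar N$, and take $\mu=18/T$. Pick $t_1\in J$ with $N(t_1)\le\bar N$ and write $u(t)=u(t_1)+\int_{t_1}^tu_t$. By \eqref{heat}, $\|Gu\|_{p+1}\lesssim\mu^\delta\bar N^{1/2}$ on $J$. Hence $\|Gu\|_{p+1}\le1$ on $J$ if $T\ge T_0$, where $T_0$ depends only on $\bar N$. We integrate $m'\ge N-C_2$ against the trapezoidal function equal to $1$ on the middle third $J'$ of $J$ and to $0$ at the ends of $J$. We obtain
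$$\int_{J'}N\le C_2T+\frac3{\mu T}\int_JN\le\frac T3\bar N .$$
So the mean of $N$ on $J'$ is again at most $\bar N$. Starting from $J=[0,2t_0]$ and iterating, we reach an interval of length less than $T_0$ centered at $t_0$.
\end{proof}

\section{Nonradiative solutions}\label{S:nonrad}

In this section we work on $\R^3$, and the obstacle appears as a localized source. Fix $M\ge1$; implicit constants may depend on $M$. Let $\BB(I)$ be the set of functions $w$ with $\vec w\in C^0(I,\HH_0)$, $\|\vec w\|\le M$, $|w|\le M$ and
$$\Box w=F:=f(w)+g,$$
where $\|g(t)\|_2\le M$ and $g$ is supported in $I\times B$ for some closed ball $B$ of radius $M$. These conditions are invariant under translations and time reversal. If $u$ is a bounded solution of \eqref{NLW} on a half-line or on $\R$, then by Proposition \ref{P:energy}, $w=\chi u\in\BB(I)$ for large $M$, with
\begin{equation}\label{defg}
g=\chi f(u)-f(\chi u)-2\nabla\chi\cdot\nabla u-u\Delta\chi .
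\end{equation}
We will use the trace inequalities, valid on any sphere $\Sigma$ of radius $r$:
\begin{equation}\label{sphere}
\int_\Sigma h^2\lesssim r\|\nabla h\|_2^2,\qquad\int_\Sigma h^4\lesssim\|\nabla h\|_2^4 .
\end{equation}

\subsection{An estimate near wave cones}

The flux of energy through a cone has no sign for a focusing equation. The following lemma replaces the flux bound.

\begin{lemma}\label{L:cone}
Let $T,\ell\ge1$, $I\subset[T,2T]$ and $w\in\BB(I)$. Then
$$\int_I\int_{||x|-t|\le\ell}|w|^{p+1}\lesssim(\ell T)^{1/2},\qquad\int_I\int_{||x|-t|\le\ell}|w|^{p}\lesssim(\ell T)^{3/4}.$$
\end{lemma}
\begin{proof}
Since $|w|^p\lesssim|w|^{(p+1)/2}w^2$, the second bound follows from the first one, the Cauchy--Schwarz inequality and \eqref{sphere}. The first one is trivial if $\ell>T/4$, so we assume $\ell\le T/4$.

Let $r=|x|$ and $\psi=\psi(r-t)$, where $\psi\in C^\infty_c((-2\ell,2\ell))$, $0\le\psi\le1$ and $\psi=1$ on $[-\ell,\ell]$. The ball $B$ meets the shell $|r-t|\le2\ell$ during a time interval of length $O(\ell)$, which contributes $O(\ell)$. We may thus assume that for $t\in I$ the ball stays on one side of the shell. Let $\Psi$ be the primitive of $\psi$ which vanishes on that side. Then $|\Psi|\lesssim\ell$ and $g\Psi=g\psi=0$. Set
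$$\Lambda=\tfrac12(|\nabla w|^2-w_t^2)-\tfrac1{p+1}|w|^{p+1},\qquad e=\Lambda+w_t^2,\qquad b=\frac x{\max(r,T/2)} .$$
The local conservation laws of energy and momentum, which are justified by mollification, give
\begin{align}
\frac d{dt}\int\Psi e&=-\int\psi\,(e+w_tw_r),\label{c1}\\
\frac d{dt}\int\Psi\,w_t\,b\cdot\nabla w&=-\int\psi\,(w_tw_r+w_r^2-\Lambda)+O(\ell/T).\notag
\end{align}
Adding them and integrating over $I$, we get $\iint\psi(w_t+w_r)^2\lesssim\ell$. Going back to \eqref{c1}, with $|\nabla_{\rm ang}w|^2=|\nabla w|^2-w_r^2$, we deduce
\begin{equation}\label{c2}
\iint\psi\Big(|\nabla_{\rm ang}w|^2-\frac2{p+1}|w|^{p+1}\Big)=O(\ell).
\end{equation}
Next we test $\Box(w^2/2)=w_t^2-|\nabla w|^2+wF$ against $\psi$. Since $\Box\psi=-2\psi'/r$,
$$\iint\psi\big(w_t^2-|\nabla w|^2+|w|^{p+1}\big)=\Big[\int\psi ww_t+\frac12\psi'w^2\Big]_{\partial I}-\iint\frac{\psi'w^2}r .$$
By \eqref{sphere}, $\int\psi w^2\lesssim\ell T$ at each time. Integrating by parts in $r$ the two terms with $\psi'$, we see that the right-hand side is $O(\sqrt{\ell T})$. Also $\iint\psi|w_t^2-w_r^2|\lesssim\sqrt{\ell T}$, by the bound on $w_t+w_r$. Hence
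$$\iint\psi\big(|w|^{p+1}-|\nabla_{\rm ang}w|^2\big)=O(\sqrt{\ell T}),$$
and we conclude by adding \eqref{c2}.
\end{proof}

\subsection{Limits of translates}

We call $w\in\BB(\R)$ \emph{nonradiative} if $S_0(-t)\vec w(t)\wto0$ as $t\to+\infty$ and as $t\to-\infty$. This property is invariant under translations.

We write $w_n\to w$ if $\vec w_n(t)\wto\vec w(t)$ for all $t$. Let $w_n\in\BB(I_n)$, where the intervals $I_n$ exhaust $\R$. By the Ascoli and Rellich theorems, a subsequence converges in this sense, and in $L^q_{\rm loc}$ for all finite $q$. The limit belongs to $\BB(\R)$; its continuity in $\HH_0$ comes from Duhamel's formula. If the balls of the $w_n$ go to infinity, the limit has $g=0$.

\begin{lemma}\label{L:limits}
\textup{(a)} A limit of nonradiative elements of $\BB(\R)$ is nonradiative.

\textup{(b)} Let $w\in\BB([0,\infty))$. Then $S_0(-t)\vec w(t)$ converges weakly as $t\to\infty$. If $t_n\to\infty$ and $x_n\in\R^3$, any limit of $w(t_n+\cdot,x_n+\cdot)$ is nonradiative.
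\end{lemma}
\begin{proof}
Let $\phi\in C^\infty_c(\R^3)^2$ and $\vec\zeta(t)=S_0(t)\phi$. Then $\zeta_t=O(1/|t|)$, and $\zeta$ is supported in $||x|-|t||\le\ell$ for some $\ell\geq1$. Moreover
\begin{equation}\label{pairing}
\frac d{dt}\langle S_0(-t)\vec w(t),\phi\rangle=\int F\zeta_t\,dx .
\end{equation}
We use Lemma \ref{L:cone} on dyadic intervals, and the fact that $B$ meets the support of $\zeta(t)$, $t>0$, during a time $O(\ell)$. We obtain, for all $w\in\BB([T,T'])$ with $1\le T\le T'$,
\begin{equation}\label{cauchy}
\big|\langle S_0(-T')\vec w(T')-S_0(-T)\vec w(T),\phi\rangle\big|\le C_\phi T^{-1/4}.
\end{equation}
The same holds for negative times. So a nonradiative $w$ satisfies $|\langle S_0(-t)\vec w(t),\phi\rangle|\le C_\phi|t|^{-1/4}$ for $|t|\ge1$. This bound passes to the limit, which proves (a).

In (b), the existence of a weak limit $\phi_+$ follows from \eqref{cauchy}. Let $w_n=w(t_n+\cdot,x_n+\cdot)$. Applying \eqref{cauchy} to $w_n$ on $[T,\infty)$ and on $[-t_n,-T]$, we get
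$$\big|\langle S_0(\mp T)\vec w_n(\pm T),\phi\rangle\big|\le C_\phi T^{-1/4}+\big|\langle(S_0(t_n)\phi_\pm)(x_n+\cdot),\phi\rangle\big|,$$
where $\phi_-=\vec w(0)$. The last term tends to $0$ as $n\to\infty$, by density and the dispersive estimate.
\end{proof}

\subsection{Pointwise properties}

Let $\NN$ be the set of nonradiative $w\in\BB(\R)$ such that $\|\partial_tg\|_{L^\infty L^2}\le M$, and let $\NN_0$ be the subset where $g=0$. For $w\in\NN$, both $F$ and $\partial_tF$ are bounded in $L^\infty L^2$. So $F$ has a trace on the graph of any $1$-Lipschitz function $t=\varphi(y)$. If $\mathcal O$ is a ball of radius $L\ge1$ and $\varphi_1,\varphi_2$ are two such functions with $|\varphi_1-\varphi_2|\le\eta\le1$ on $\mathcal O$, integration in $t$ gives
\begin{equation}\label{trace}
\int_{\mathcal O}|F(\varphi_1(y),y)|^2dy\lesssim L,\qquad\int_{\mathcal O}|F(\varphi_1(y),y)-F(\varphi_2(y),y)|^2dy\lesssim\eta L .
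\end{equation}
The same holds for $g$. In particular the traces of $g$ are bounded in $L^2(B)$.

\begin{lemma}\label{L:kirchhoff}
The family $\NN$ is uniformly equicontinuous on $\R\times\R^3$. For $w\in\NN$ and for both signs,
\begin{gather}
w(t,x)=\frac1{4\pi}\int_{\R^3}F(t\pm|y|,x+y)\frac{dy}{|y|},\label{kirchhoff}\\
\int_{|y|\ge T}|F(t\pm|y|,x+y)|\frac{dy}{|y|}\lesssim T^{-1/4},\qquad T\ge2.\label{tail}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{tail} we may take $(t,x)=0$ and the sign $+$. The contribution of $g$ is $O(1/T)$. Let $Z=\{T\le|y|\le2T,\ |t-|y||\le1\}$. Since $|w|^{2p-2}\lesssim|w|^{p+1}$, Lemma \ref{L:cone} gives
$$\int_{T\le|y|\le2T}|w(|y|,y)|^pdy\lesssim\iint_Z\big(|w|^p+|w|^{p-1}|w_t|\big)\lesssim T^{3/4}.$$
A dyadic summation proves \eqref{tail}. By the formulas of Duhamel and Kirchhoff, the integral in \eqref{kirchhoff} restricted to $|y|\le T$ differs from $w(t)$ by the first component of $S_0(\mp T)\vec w(t\pm T)$. This tends weakly to $0$, whence \eqref{kirchhoff}. For fixed $T$ the restricted integrals are uniformly equicontinuous, by \eqref{trace} and the continuity of translations of $|y|^{-1}\mathbf 1_{|y|\le T}$ in $L^2$. We conclude with \eqref{tail}.
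\end{proof}

The next lemma says that a small value of $w$ always comes from a larger one, both in the past and in the future.

\begin{lemma}\label{L:ascent}
There is $\eps_0\in(0,1/2)$, depending only on $M$ and $p$, with the following property. Let $w\in\NN$, $0<\eps\le\eps_0$ and $|w(t,x)|\ge\eps$. Assume that $g=0$ or that $\dist(x,B)\ge\eps^{-8}$. Then for each sign there is $y$ with $\eps\le|y|\le\eps^{-8}$ and $|w(t\pm|y|,x+y)|\ge2\eps$.
\end{lemma}
\begin{proof}
In \eqref{kirchhoff}, the regions $|y|\le\eps$ and $|y|\ge\eps^{-8}$ contribute $O(\eps^2)$. If there is no such $y$, then in the remaining region $|F|\le(2\eps)^{p-4}w^4$. By \eqref{sphere}, its contribution is $O(\eps^{p-4}|\log\eps|)$. Since $p-4>1$, this contradicts $|w(t,x)|\ge\eps$ for small $\eps$.
\end{proof}

\section{Rigidity}\label{S:rigid}

Subsection \ref{sub:linear} is linear. In Subsections \ref{sub:asympt} and \ref{sub:invariance} we apply it to nonradiative solutions that are concentrated along a timelike curve. In Subsection \ref{sub:liouville} we deduce that $\NN_0=\{0\}$.

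\subsection{The linear equation outside a hyperboloid}\label{sub:linear}

For $R\ge0$ let $X_R=\{(t,x):|x|^2-t^2>R^2\}$. On $X_0$ we use the coordinates
$$t=e^s\sinh\alpha,\qquad r=|x|=e^s\cosh\alpha,\qquad\omega=x/r,$$
and we let $H=L^2(\R\times\mathbb S^2,d\alpha\,d\omega)$.

\begin{lemma}\label{L:linear}
Let $R,C_0>0$ and let $\Box v=Wv$ in $X_R$. Assume that $r^{6/5}v$ is bounded on $X_R$, and that
$$|W|\le C_0r^{-3}\ \text{ and }\ |v|\le C_0r^{-1}\ \text{ on }X_R,\qquad|v|\le C_0r^{-6/5}\ \text{ on }X_R\setminus X_{2R}.$$
For an integer $k\ge1$, say that $v$ has \emph{order $k$} if $\lambda^kv(\lambda\,\cdot)\to0$ in $L^2_{\rm loc}(X_0)$ as $\lambda\to\infty$. Then $v$ has order $1$, and:
\begin{enumerate}
\item[(a)] If $v$ has order $k$, then $\lambda^{k+1}v(\lambda\,\cdot)\to r^{-1}e^{-ks}\varphi(\alpha,\omega)$ in $L^2_{\rm loc}(X_0)$ for some $\varphi\in H$. The norm of $\varphi$ is bounded in terms of $k$, $R$ and $C_0$ only.
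\item[(b)] If $v$ has order $k$ for all $k$, then $v=0$ in $X_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
That $v$ has order $1$ is clear. The function $h=rv$ satisfies
$$h_{ss}-Ah=qh,\qquad A=\partial_\alpha^2-\sech^2\!\alpha\;\Delta_{\mathbb S^2},\qquad q=-e^{2s}W,$$
and $|q|\le C_0e^{-s}\sech^3\alpha$. On spherical harmonics of degree $l$, $A$ is the P\"oschl--Teller operator $\partial_\alpha^2+l(l+1)\sech^2\alpha$, with domain $H^2(\R)$. Its spectrum is $(-\infty,0]\cup\{1^2,\dots,l^2\}$ \cite[\S23]{LaLi}. So $A$, defined as the direct sum of these operators, is self-adjoint on $H$, and its spectrum consists of numbers $\nu^2$ with $\nu\in i\R\cup\Z$. Since $\max_\pm|\zeta\pm\nu|\ge|\zeta|$, we get
\begin{equation}\label{resolvent}
\|(\zeta^2-A)^{-1}\|_{H\to H}\le\frac1{|\zeta|\,\dist(\zeta,i\R\cup\Z)} .
\end{equation}

Let $\log R<s_1<s_2\le\log2R$. Let $\theta(s)$ be smooth, equal to $0$ for $s\le s_1$ and to $1$ for $s\ge s_2$. Then $y=\theta h$ solves
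$$y_{ss}-Ay=G:=qy+2(\theta'h)_s-\theta''h .$$
Write $\|y\|_\tau=\|e^{\tau s}y\|_{L^2(\R,H)}$ and $\hat y(\zeta)=\int e^{\zeta s}y(s)\,ds$. Assume that $\|y\|_\tau<\infty$ for some $\tau>0$. Projecting on spherical harmonics, we find $\hat y=(\zeta^2-A)^{-1}\hat G$ for $0<\Re\zeta<\tau$, $\zeta\notin\Z$. Let $\tau_k=k-\frac9{10}$. By \eqref{resolvent} and Plancherel's theorem, if $\tau=\tau_k$ and $\|y\|_\tau<\infty$, then
\begin{equation}\label{carleman}
\|y\|_\tau\le10\big(\tau^{-1}\|qy\|_\tau+2\|\theta'h\|_\tau+\tau^{-1}\|\theta''h\|_\tau\big).
\end{equation}

In what follows $C_k$ depends only on $k,R,C_0$ and $\theta$. Since $r^{1/5}h$ is bounded, $\|y\|_{\tau_1}$ is finite. Since $|h|\le C_0$, and $|h|\le C_0r^{-1/5}$ for $s\le s_2$, the right-hand side of \eqref{carleman} for $\tau=\tau_1$ is at most $C_1$.

Assume that $\|y\|_{\tau_k}\le C_k$. Then $\|qy\|_{\tau_{k+1}}\le C_0C_k$, so $\hat G$ is holomorphic for $\Re\zeta<\tau_{k+1}$. Thus $\hat y$ extends to the strip $k-1<\Re\zeta<\tau_{k+1}$, with at most a simple pole at $\zeta=k$. Call $-\varphi$ the residue. Then $\|\varphi\|_H\le\|\hat G(k)\|_H\le C_{k+1}$. The function $\hat y-\varphi/(k-\zeta)$ is holomorphic in the strip. By \eqref{resolvent}, and the maximum principle near $\zeta=k$, it is bounded in $L^2$ on the vertical lines with $\tau_k-\frac1{20}\le\Re\zeta<\tau_{k+1}$. The Paley--Wiener theorem gives
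$$\big\|y-e^{-ks}\mathbf 1_{s>0}\,\varphi\big\|_{\tau_{k+1}}\le C_{k+1}.$$
As $\tau_{k+1}>k$, this implies the convergence stated in (a). If $v$ has order $k+1$, then $\varphi=0$ and $\|y\|_{\tau_{k+1}}\le C_{k+1}$. So (a) follows by induction.

In case (b), \eqref{carleman} holds for all $\tau=\tau_k$. For large $k$ we can absorb the term $\|qy\|_\tau$, and obtain $\|y\|_{\tau_k}\le Ce^{\tau_ks_2}$ with $C$ independent of $k$. Hence $y=0$ for $s>s_2$, and $s_2$ is arbitrarily close to $\log R$.
\end{proof}

\subsection{Asymptotics of confined solutions}\label{sub:asympt}

Let $\xi:\R\to\R^3$ be $\kappa$-Lipschitz, with $\kappa<1$ and $\xi(0)=0$. Let $\gamma=\{(t,\xi(t))\}$ be its graph and $d(t,x)=|x-\xi(t)|$. In this subsection and the next, $w\in\NN$ and we are in one of the following situations:
$$\text{(i) }g=0,\ \ \TT=\R\times\R^3;\qquad\qquad\text{(ii) }\xi=0,\ \ \TT=\R\times\{0\}.$$
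We assume that $w$ is \emph{confined}, meaning that $d$ is bounded on $\{|w|\ge\eps_0\}$. Constants may now depend on $w$ and $\xi$.

Given $z=(t,x)$, the contraction principle provides a unique $y_*$ such that the point $z_*=(t-|y_*|,x+y_*)$ lies on $\gamma$. The Lipschitz bound on $\xi$ gives
\begin{equation}\label{geometry}
|y_*|\approx d(z),\qquad d(t-|y|,x+y)\ge(1-\kappa)|y-y_*|\quad\text{for all }y .
\end{equation}

\begin{lemma}\label{L:decay}
We have $|w|\lesssim\langle d\rangle^{-1}$.
\end{lemma}
\begin{proof}
Let $0<\eps=|w(z)|<\eps_0$. We apply Lemma \ref{L:ascent} successively with $\eps,2\eps,4\eps,\dots$, as long as possible. After a total displacement $O(\eps^{-8})$, we reach a point where $|w|\ge\eps_0$ or, in case (ii), a point within distance $\eps^{-8}$ of $\R\times B$. Hence $d(z)\lesssim\eps^{-8}$, that is $|w|\lesssim\langle d\rangle^{-1/8}$.

Assume $|w|\lesssim\langle d\rangle^{-a}$, and let $b=\min(1,(p-4)a)$. Let $D=d(z)$ be large. By \eqref{geometry}, $g$ contributes $O(1/D)$ to \eqref{kirchhoff}, and so does the region $|y|\le1/D$. Writing $|w|^p=|w|^{p-4}w^4$ and using \eqref{sphere} and \eqref{geometry}, we obtain
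$$|w(z)|\lesssim\frac1D+\int_{1/D}^\infty\langle\sigma-|y_*|\rangle^{-b}\,\frac{d\sigma}\sigma\lesssim D^{-b}\log D .$$
Since $p-4>1$, we reach $a=9/10$ in finitely many steps. Then
$$|w(z)|\lesssim\frac1D+\int\langle y-y_*\rangle^{-9/2}\frac{dy}{|y|}\lesssim\frac1D.\qedhere$$
\end{proof}

\begin{lemma}\label{L:scri}
There is a function $\RR$ on $\mathbb S^2$ such that, if $\dist(z_0,\gamma)\le L$,
$$\big|4\pi r\,w\big(z_0\pm r(1,\omega)\big)-\RR(\omega)\big|\le C_Lr^{-1/5},\qquad r>0,\ \omega\in\mathbb S^2 .$$
\end{lemma}
\begin{proof}
Let $\RR(\sigma,\omega)=\int F(\sigma+\omega\cdot y,y)\,dy$. Each of these null hyperplanes meets $\gamma$. By Lemma \ref{L:decay} and \eqref{trace}, the integral of $|F|$ over it is bounded, uniformly in $(\sigma,\omega)$.

We first prove the estimate with $\RR(t_0-\omega\cdot x_0,\omega)$ in place of $\RR(\omega)$, where $z_0=(t_0,x_0)$. We may assume that $r$ is large. Let $F_0=F(z_0+\cdot)$ and $\varphi_r(y)=\pm(r-|y\mp r\omega|)$. By \eqref{kirchhoff}, used with the sign $\mp$,
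$$4\pi r\,w\big(z_0\pm r(1,\omega)\big)=\int\frac r{|y\mp r\omega|}F_0(\varphi_r(y),y)\,dy .$$
We compare this with $\int F_0(\omega\cdot y,y)\,dy$. The functions $\varphi_r$ and $\omega\cdot y$ are $1$-Lipschitz and vanish at $0$. On their graphs, $d(z_0+\cdot)\ge(1-\kappa)|y|-2L$, so $|F_0|\le C_L|y|^{-5}$ for $|y|\ge C_L$. Thus the region $|y|\ge r^{1/10}$ contributes $O(r^{-1/5})$ to both integrals. For $|y|\le r^{1/10}$ the kernel is $1+O(r^{-9/10})$, and $\varphi_r(y)=\omega\cdot y+O(r^{-4/5})$. By \eqref{trace}, the two integrals over this ball differ by $O(r^{3/20}(r^{-4/5}r^{1/10})^{1/2})=O(r^{-1/5})$.

In particular $\RR(\sigma,\omega)$ is continuous, as a locally uniform limit of continuous functions. It remains to see that it does not depend on $\sigma$. For $h\in C^\infty_c(\R\times\mathbb S^2)$, the function $\zeta(t,x)=\int_{\mathbb S^2}h(t-\omega\cdot x,\omega)\,d\omega$ is a free wave with finite energy \cite[Chapter IV]{LP}. We integrate \eqref{pairing} over $\R$. As $w$ is nonradiative, Fubini's theorem gives $0=\iint F\zeta_t=\iint\RR\,\partial_\sigma h\,d\sigma\,d\omega$.
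\end{proof}

\subsection{Invariance under a translation}\label{sub:invariance}

\begin{proposition}\label{P:invariance}
There is a linear subspace $\TT_\infty\subset\TT$ with the following properties. The curve $\gamma$ stays at bounded distance from $\TT_\infty$. If $a\in\TT_\infty$, and $R>0$ is such that $g=0$ for $|x|>R$, then $w(\cdot+a)=w$ in $X_R$.
\end{proposition}
\begin{proof}
For $a\in\TT$ let $v_a=w(\cdot+a)-w$. Fix $R$ as in the statement. In $X_R$ we have $\Box v_a=W_av_a$, with $|W_a|\lesssim(|w|+|w(\cdot+a)|)^{p-1}$.

\smallskip\noindent\emph{Step 1.} We claim that if $\dist(a,\gamma)\le L$, then $v_a$ satisfies the assumptions of Lemma \ref{L:linear}, with $C_0$ depending on $L$ but not on $a$.

For $z=(t,x)\in X_0$, both $d(z)$ and $d(z+a)$ are at least $(1-\kappa)|x|-2L$. So Lemma \ref{L:decay} gives the bounds on $W_a$ and $v_a$ in $X_R$.

If $z\in X_R\setminus X_{2R}$, then $0<|x|-|t|\le2R$. Thus $z=z_0\pm|x|(1,\omega)$ for some $\omega$, with $|z_0|\le2R$. Both $z_0$ and $z_0+a$ are within distance $L+2R$ of $\gamma$. Applying Lemma \ref{L:scri} at these two points, we get $|v_a(z)|\le C_0|x|^{-6/5}$.

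Finally, any $z\in X_R$ can be written $z=z_*+|y_*|(1,\omega)$, and $|y_*|\approx|x|$ by \eqref{geometry}. Both $z_*$ and $z_*+a$ are within distance $|a|$ of $\gamma$. By Lemma \ref{L:scri} again, $|x|^{6/5}v_a$ is bounded on $X_R$. This last bound depends on $a$, which Lemma \ref{L:linear} allows.

\smallskip\noindent\emph{Step 2.} Let $\TT_k$ be the set of $a\in\TT$ such that $v_a$ has order $k$; it does not depend on $R$. We prove by induction that $\TT_k$ is a linear subspace, and that $\gamma$ stays at bounded distance from it. This is true for $\TT_1=\TT$.

Assume it for $\TT_k$. For $a\in\TT_k$, let $\varphi_k(a)\in H$ be given by Lemma \ref{L:linear}(a). Since $v_{a+a'}=v_a(\cdot+a')+v_{a'}$,
$$\lambda^{k+1}v_{a+a'}(\lambda z)=\lambda^{k+1}v_a\big(\lambda(z+a'/\lambda)\big)+\lambda^{k+1}v_{a'}(\lambda z).$$
Letting $\lambda\to\infty$, we see that $\varphi_k$ is additive. By Step 1, for each $L$,
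\begin{equation}\label{cocycle}
\varphi_k\text{ is bounded on }\{a\in\TT_k:\ \dist(a,\gamma)\le L\}.
\end{equation}
As $0\in\gamma$, $\varphi_k$ is bounded on bounded sets, and therefore linear. Its kernel $\TT_{k+1}$ is thus a linear subspace. Since $\TT_k$ has finite dimension, $\dist(a,\TT_{k+1})\lesssim\|\varphi_k(a)\|_H$ for $a\in\TT_k$. We apply this to the orthogonal projections on $\TT_k$ of the points of $\gamma$. By \eqref{cocycle}, $\gamma$ stays at bounded distance from $\TT_{k+1}$.

The decreasing sequence of subspaces $\TT_k$ is constant for large $k$. Let $\TT_\infty$ be its final value. We conclude by Lemma \ref{L:linear}(b).
\end{proof}

\subsection{A Liouville theorem on the whole space}\label{sub:liouville}

We recall that
\begin{equation}\label{pohozaev}
h\in\dot H^1(\R^3)\cap L^\infty\ \text{ and }\ -\Delta h=f(h)\quad\Longrightarrow\quad h=0 .
\end{equation}
Indeed, Pohozaev's identities give $\|\nabla h\|_2^2=\int|h|^{p+1}=\frac{p+1}6\|\nabla h\|_2^2$.

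\begin{proposition}\label{P:liouville}
For every $M$, $\NN_0=\{0\}$.
\end{proposition}
\begin{proof}
By Lemmas \ref{L:limits} and \ref{L:kirchhoff}, every sequence in $\NN_0$ has a subsequence converging to an element of $\NN_0$, and the convergence is locally uniform.

\smallskip\noindent\emph{Step 1. A timelike curve.} Let $V\in\NN_0\setminus\{0\}$. Iterating Lemma \ref{L:ascent}, we find a point where $|V|\ge\eps_0$. Applying this lemma repeatedly with $\eps=\eps_0$ and both signs, we obtain points $z_j=(t_j,x_j)$, $j\in\Z$, such that
$$|V(z_j)|\ge\eps_0,\qquad\eps_0\le t_{j+1}-t_j=|x_{j+1}-x_j|\le\eps_0^{-8}.$$
By equicontinuity, $|V|\ge\eps_0/2$ on disjoint balls of fixed radius $c\le1/2$ centered at the $z_j$. In particular $\|\vec V(t_j)\|\gtrsim1$. Since $\|f(V)\|_2\lesssim\|\vec V\|$, Gronwall's lemma gives $c_0>0$, independent of $V$, such that
\begin{equation}\label{lower}
\|\vec V(t)\|\ge c_0\quad\text{for all }t .
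\end{equation}

Let $\xi_0$ be the piecewise linear, $1$-Lipschitz function with $\xi_0(t_j)=x_j$. Let $t'\in\R$, let $T$ be large, and let $\ell=2T-|\xi_0(t'+2T)-\xi_0(t')|$. For $0\le t\le2T$ we have $t-\ell\le|\xi_0(t'+t)-\xi_0(t')|\le t$. So the balls above with $T+1\le t_j-t'\le2T-1$ lie in the shell of width $\ell+1$ around the cone with vertex $(t',\xi_0(t'))$. Their number is at least a constant times $T$. Lemma \ref{L:cone} gives $T\lesssim\sqrt{(\ell+1)T}$, and hence $\ell\gtrsim T$. We fix such a $T$ and interpolate $\xi_0$ linearly at the times $2T\Z$. This yields a $\kappa$-Lipschitz function $\xi$, with $\kappa<1$, such that $\xi-\xi_0$ is bounded.

\smallskip\noindent\emph{Step 2. A minimal solution.} Assume that $\NN_0\ne\{0\}$, and let $m$ be the infimum of $\sup_t\|\vec V(t)\|$ over $V\in\NN_0\setminus\{0\}$. We can translate a minimizing sequence so that $|V_n(0,0)|\ge\eps_0$. Thus the infimum is attained by some $V$. Let $\xi$ be given by Step 1; after a translation, $\xi(0)=0$.

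We claim that $V$ is confined. If not, there are points $(t_n',x_n')$ with $|V(t_n',x_n')|\ge\eps_0$ and $|x_n'-\xi(t_n')|\to\infty$. Along a subsequence, the translates of $V$ by $(t_n',\xi(t_n'))$ and by $(t_n',x_n')$ converge to nonzero $V^1,V^2\in\NN_0$. Since the centers separate, $\|\vec V^1(t)\|^2+\|\vec V^2(t)\|^2\le m^2$ for all $t$. By \eqref{lower}, $\sup_t\|\vec V^1(t)\|^2\le m^2-c_0^2$, which contradicts the definition of $m$.

\smallskip\noindent\emph{Step 3. Conclusion.} We apply Proposition \ref{P:invariance} in case (i), where any $R>0$ is allowed. Since $\gamma$ stays at bounded distance from $\TT_\infty$, this space contains a vector $(1,\beta)$ with $|\beta|\le\kappa$. For $a\in\R(1,\beta)$, the solutions $V(\cdot+a)$ and $V$ coincide in $X_0$. They have the same data at $t=0$, so they are equal. Thus $V(t,x)=h(x-t\beta)$, where $-\Delta h+(\beta\cdot\nabla)^2h=f(h)$. As $|\beta|<1$, a linear change of variables and \eqref{pohozaev} give $h=0$, a contradiction.
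\end{proof}

\section{Soliton resolution}\label{S:resol}

We now return to \eqref{NLW}. We first show that bounded solutions are uniformly small far from the obstacle. We then classify the nonradiative ones, and finally prove the strong convergence.

\subsection{Estimates far from the obstacle}

Let $(h_n)$ be bounded in $\dot H^1(\R^3)\cap L^\infty$. Then, for $6<q<\infty$,
\begin{equation}\label{lions}
h_n(x_n+\cdot)\to0\text{ in }L^2_{\rm loc}\text{ for all sequences }(x_n)\quad\Longrightarrow\quad\|h_n\|_q\to0 .
\end{equation}
Indeed, for $\eps>0$ the sequence $(|h_n|-\eps)_+$ is bounded in $H^1$, so it tends to $0$ in $L^4$ by the lemma of Lions \cite[Lemma I.1]{Lions}. It then suffices to write $|h_n|^q\lesssim\eps^{q-6}h_n^6+(|h_n|-\eps)_+^4$.

\begin{lemma}\label{L:exterior}
Let $u$ be a bounded solution of \eqref{NLW} on $I=[0,\infty)$ or $I=\R$. Then
\begin{equation}\label{tight}
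\lim_{R\to\infty}\ \sup_{t\in I}\|u(t)\|_{L^q(|x|>R)}=0,\qquad6<q<\infty .
\end{equation}
Let $\delta(R)=\sup_t\|u(t)\|^{p-4}_{L^{6(p-4)}(|x|>R)}$. For large $R$, uniformly in $t_0\in I$,
\begin{equation}\label{extS}
\|u\|_{L^4L^{12}(\Gamma(t_0,R))}\lesssim1,\qquad\|f(u)\|_{L^1L^2(\Gamma(t_0,R))}\lesssim\delta(R).
\end{equation}
\end{lemma}
\begin{proof}
Let $t_n\in I$ and $|x_n|\to\infty$. We claim that $u(t_n,x_n+\cdot)\to0$ in $L^2_{\rm loc}$. If $(t_n)$ is bounded, this follows from the continuity of $u$ in $L^6$. If $|t_n|\to\infty$, any limit of $(\chi u)(t_n+\cdot,x_n+\cdot)$ belongs to $\NN_0$ by Lemma \ref{L:limits}, and vanishes by Proposition \ref{P:liouville}. The claim follows. Applying \eqref{lions} to $\chi(\cdot/R_n)u(t_n)$, where $R_n\to\infty$, we obtain \eqref{tight}.

Let $\Gamma=\Gamma(t_0,R)\cap(J\times\R^3)$, where $R\ge R_0$ and $J\ni t_0$ is an interval. By finite speed of propagation and the Strichartz estimates on $\R^3$ \cite{GV}, a solution of $\Box v=F$ in $\Omega$ satisfies
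\begin{equation}\label{strichartz}
\|v\|_{L^4L^{12}(\Gamma)}\lesssim\|\vec v(t_0)\|+\|F\|_{L^1L^2(\Gamma)}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{holder}
\big\||u|^{p-1}v\big\|_{L^1L^2(\Gamma)}\le\delta(R)\,\|u\|_{L^4L^{12}(\Gamma)}^3\|v\|_{L^4L^{12}(\Gamma)}.
\end{equation}
Since $\delta(R)\to0$, \eqref{extS} follows by taking $v=u$ and using a continuity argument in $J$.
\end{proof}

\subsection{Nonradiative solutions are stationary}

\begin{proposition}\label{P:stationary}
Let $U$ be a bounded solution of \eqref{NLW} on $\R$ such that $\chi U$ is nonradiative. Then $U$ does not depend on $t$.
\end{proposition}
\begin{proof}
For $h\in\R$ let $v=U(\cdot+h)-U$. Then $\Box v=Wv$, where $|W|\lesssim|U|^{p-1}+|U(\cdot+h)|^{p-1}\lesssim1$. Also $\|v(t)\|_2\lesssim|h|$.

\smallskip\noindent\emph{Step 1. Regularity.} Let $D=\sup_t\|\vec v(t)\|$, which is finite. By \eqref{extS}, \eqref{strichartz} and \eqref{holder}, for large $R$ and all $t_1$,
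$$\|Wv\|_{L^1L^2(\Gamma(t_1,R))}\lesssim\delta(R)\|v\|_{L^4L^{12}(\Gamma(t_1,R))}\lesssim\delta(R)D .$$
By \eqref{equiv}, $S(-t)\vec v(t)\wto0$ as $t\to\pm\infty$. Letting $t\to\pm\infty$ in \eqref{LP2}, we get $\|\Pi_\pm\vec v(t_1)\|\lesssim\delta(R)D$. Then \eqref{LP1} gives $D\le C\delta(R)D+CT_R|h|$, with $C$ independent of $R$ and $h$. Fixing $R$ large, we obtain $D\lesssim|h|$, and so $\partial_t\vec U\in L^\infty(\R,\HH)$. By the equation and elliptic regularity, $U\in H^2_{\rm loc}(\R\times\overline\Omega)$.

\smallskip\noindent\emph{Step 2. Stationarity for large $|x|$.} By Step 1 and \eqref{defg}, $w=\chi U$ belongs to $\NN$ for large $M$. By \eqref{tight} and the uniform continuity of $w$, it is confined with $\xi=0$. In Proposition \ref{P:invariance}, case (ii), we must have $\TT_\infty=\R\times\{0\}$. Hence $U(t,x)=U(0,x)$ for $|x|>R_0$ and all $t$. In particular $v$ vanishes for $|x|>R_0$.

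\smallskip\noindent\emph{Step 3. Unique continuation up to the obstacle.} We now use the coordinates $(t,s,\omega)$ with $x=e^s\omega$. In this step, norms and integrals are taken on $\R\times\Omega$ for the measure $dt\,ds\,d\omega$. Let $\theta\in C_c^\infty(\R)$ with $\theta=1$ near $0$. For $\tau,T\ge1$ let $y=e^{(\tau+1/2)s}\theta(t/T)v$. Then
$$Py:=y_{ss}-2\tau y_s+\big(\tau^2-\tfrac14\big)y+\Delta_\omega y-e^{2s}y_{tt}=-e^{(\tau+5/2)s}\,\Box\big(\theta(t/T)v\big).$$
As $y$ vanishes on the boundary, integrations by parts give
$$-\int y_s\,Py=2\tau\|y_s\|_2^2+\|e^sy_t\|_2^2-\frac12\int_{\R\times\partial\Omega}(\partial_ny)^2n_s .$$
Here $n$ is the outer unit normal of $\Omega$ for the metric $ds^2+d\omega^2$, and $n_s\le0$ because $K$ is star-shaped. Thus $2\tau\|y_s\|_2\le\|Py\|_2$. On the support of $y$, $s$ stays in a fixed bounded interval. Hence $\|y\|_2\le C\|y_s\|_2$ and, since $W$ is bounded and $v,v_t\in L^\infty L^2$,
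$$\tau\|y\|_2\le C\|Py\|_2\le C\|y\|_2+C_\tau T^{-1/2},$$
with $C$ independent of $\tau$ and $T$. We fix $\tau$ large and let $T\to\infty$. This gives $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

By Proposition \ref{P:energy}, Lemma \ref{L:limits}(b) and \eqref{equiv}, $S(-t)\vec u(t)$ has a weak limit as $t\to\infty$. Let $u_L$ be the linear solution whose initial data is this limit.

Let $t_n\to\infty$. After extraction, $\vec u(t_n+t)\wto\vec U(t)$ for all $t$, where $U$ is a bounded solution of \eqref{NLW} on $\R$. By Lemma \ref{L:limits}(b), $\chi U$ is nonradiative. By Proposition \ref{P:stationary}, $U=Q\in\QQ$. The theorems of Ascoli and Rellich, together with \eqref{tight}, show that
\begin{equation}\label{Lq}
\sup_{|t|\le L}\|u(t_n+t)-Q\|_q\to0\qquad\text{for all }L>0,\ 6<q<\infty .
\end{equation}

Let $v_n=(u-u_L)(t_n+\cdot)-Q$. It is defined for $t\ge-t_n$ and solves $\Box v_n=F_n:=f(u(t_n+\cdot))-f(Q)$. We will prove that $\|\vec v_n(0)\|\to0$. Let $R$ be large and $T=T_R$. By Lemma \ref{L:exterior}, applied to $u$ and to $Q$,
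$$\|F_n\|_{L^1L^2(\Gamma(\pm T,R))}\le\eta(R)\quad\text{for large }n,$$
where $\eta(R)\to0$ as $R\to\infty$. By the choice of $u_L$, $S(-t)\vec v_n(t)\wto0$ as $t\to+\infty$. So \eqref{LP2} gives $\|\Pi_+\vec v_n(T)\|\le\eta(R)$.

For the past, we use \eqref{LP2} with $t_1=-T$ and $t=-t_n$. The vector $\vec v_n(-t_n)=\vec u(0)-\vec u_L(0)-(Q,0)$ does not depend on $n$. For $\psi\in\mathcal D_-$, $S(T-t_n)\psi$ is supported in $|x|\ge R+t_n-T$. Their inner product therefore tends to $0$, uniformly for $\|\psi\|\le1$, and $\|\Pi_-\vec v_n(-T)\|\le\eta(R)+o(1)$.

Finally $\int_{-T}^T\|F_n\|_2\,dt\to0$, by \eqref{Lq} with $q=2p$. Thus \eqref{LP1} gives $\limsup_n\|\vec v_n(0)\|\le4\eta(R)$. Since $R$ is arbitrary, $\vec v_n(0)\to0$.

We have shown that the continuous curve $t\mapsto\vec u(t)-\vec u_L(t)$ is precompact in $\HH$, and that its limit points as $t\to\infty$ belong to $\QQ\times\{0\}$. They form a nonempty, compact, connected set $\KK\times\{0\}$, and \eqref{resolution} holds. For the energy identity, we let $n\to\infty$ in $E(\vec u(t_n))$, using $\vec u_L(t_n)\wto0$ and \eqref{Lq} with $q=p+1$. \qed

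\section{Instability}\label{S:instab}

In this section we prove Theorem \ref{T:generic}. The difference of two solutions that stay near nonzero stationary solutions obeys a linear equation with a dominant growing mode. We build a cone around this mode which the difference cannot enter.

\smallskip\noindent\emph{Step 1. Compact sets of stationary solutions.} For an integer $M\ge1$, let $\QQ_M$ be the set of $Q\in\QQ$ with $\|\nabla Q\|_2+\|Q\|_\infty\le M$. If $Q_n\in\QQ_M$ and $|x_n|\to\infty$, any weak limit of $Q_n(x_n+\cdot)$ vanishes by \eqref{pohozaev}. By \eqref{lions}, $\QQ_M$ is therefore compact in $L^q$ for $6<q<\infty$.

Let $Q_\pm=\max(\pm Q,0)$ and $\QQ_M^\pm=\{Q\in\QQ_M:Q_\pm\ne0\}$. We have
$$\|\nabla Q_\pm\|_2^2=\int Q_\pm^{p+1}\le C_M\|\nabla Q_\pm\|_2^6 .$$
So $\int Q_\pm^{p+1}$ is bounded from below on $\QQ_M^\pm$, and these two sets are open and closed in $\QQ_M$. In Theorem \ref{T:main}, the connected set $\KK$ is thus either $\{0\}$ or a subset of some $\QQ_M^\pm$. We fix $M$ and treat the sign $+$, the other sign being symmetric.

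Let $W[h,h']=\int_0^1f'(\theta h+(1-\theta)h')\,d\theta$. This map is uniformly continuous from bounded sets of $(L^{3(p-1)})^2$ to $L^3$. Hence
$$\WW=\{W[Q,Q']:\ Q,Q'\in\QQ_M^+\}$$
is compact in $L^3$. Its elements are nonnegative and belong to $L^{3/2}\cap L^\infty$.

\smallskip\noindent\emph{Step 2. A negative eigenvalue.} Let $W=W[Q,Q']\in\WW$. We claim that the form $\mathfrak q(h)=\int|\nabla h|^2-Wh^2$ takes a negative value on $\dot H^1_0(\Omega)$. Assume that $\mathfrak q\ge0$. The function $v=Q-Q'$ solves $-\Delta v=Wv$, so $\mathfrak q(v_+)=0$. Being a minimizer, $v_+$ solves the same equation. By the strong maximum principle, $v$ does not change sign, say $Q\ge Q'$. Then $W\ge p(Q'_+)^{p-1}$, and $\mathfrak q(Q'_+)\le(1-p)\int(Q'_+)^{p+1}<0$, a contradiction.

The essential spectrum of $-\Delta-W$ is $[0,\infty)$. So the bottom of the spectrum is a simple isolated eigenvalue $-e_W^2$, $e_W>0$, with an eigenfunction $Y_W>0$, $\|Y_W\|_2=1$. Since $Y_W=(e_W^2-\Delta)^{-1}(WY_W)$, we have $Y_W\in L^{6/5}$. Define
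$$\YY_W=(Y_W,e_WY_W)\in\HH,\qquad\ell_W(v_0,v_1)=\frac1{2e_W}\int(v_1+e_Wv_0)Y_W .$$

\smallskip\noindent\emph{Step 3. The linear flow.} Let $S_W(t)$ be the flow of $\Box v=Wv$ on $\HH$. There is $e'<e_W$ such that
\begin{equation}\label{dominant}
\big\|S_W(t)\phi-e^{e_Wt}\ell_W(\phi)\YY_W\big\|\lesssim e^{e't}\|\phi\|,\qquad t\ge0 .
\end{equation}
Indeed, if $\vec v=S_W(t)\phi$, then $a=\int vY_W$ solves $a''=e_W^2a$. To bound $v-aY_W$, write $\vec v=S(t)\phi+\vec v_1$. Then $v_1$ has zero data, and $(\Box-W)v_1$ is bounded in $L^\infty L^2$ by $C\|W\|_3\|\phi\|$. The spectral theorem on the orthogonal complement of $Y_W$ gives \eqref{dominant}.

So $e^{e_W}$ is a simple eigenvalue of $S_W(1)$, and the rest of the spectrum lies in a smaller disc. Moreover $S_W(1)$ is a norm continuous function of $W\in L^3$. By perturbation theory \cite[Chapter IV]{Kato} and compactness, $e_W$, $\YY_W$ and $\ell_W$ are continuous on $\WW$, and
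\begin{equation}\label{uniform}
e^{-e_Wt}S_W(t)\to\ell_W(\cdot)\,\YY_W\quad\text{in operator norm as $t\to\infty$, uniformly on }\WW .
\end{equation}

\smallskip\noindent\emph{Step 4. An expanding cone.} All the $Y_W$ are positive. Hence there is $c>0$ such that $\ell_{W'}(\YY_W)\ge2c\|\YY_W\|$ for all $W,W'\in\WW$. The set
$$\mathcal C=\{\phi\in\HH:\ \ell_W(\phi)>c\|\phi\|\text{ for all }W\in\WW\}$$
is a nonempty open cone. By \eqref{uniform}, we can fix $L$ with the following property. If $W\in\WW$, $\phi\in\mathcal C$ and $\|\phi'-S_W(L)\phi\|\le\|\phi\|$, then $\phi'\in\mathcal C$ and $\|\phi'\|\ge2\|\phi\|$.

By Gronwall's lemma and the uniform continuity of $W[\cdot,\cdot]$, there is then $\eps>0$ for which the following holds. Let $u,u'$ be solutions of \eqref{NLW} that stay on $[t,t+L]$ within distance $\eps$, in $L^{3(p-1)}$, of fixed elements $Q,Q'$ of $\QQ_M^+$. Let $v=u-u'$, so that $\Box v=W[u,u']v$. Then
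\begin{equation}\label{expand}
\vec v(t)\in\mathcal C\quad\Longrightarrow\quad\vec v(t+L)\in\mathcal C\ \text{ and }\ \|\vec v(t+L)\|\ge2\|\vec v(t)\| .
\end{equation}

\smallskip\noindent\emph{Step 5. Conclusion.} Let $\mathcal M_M^+$ be the set of data in $\HH^2$ whose solution $u$ is defined and bounded on $[0,\infty)$, and satisfies
$$\forall t\ge0,\quad\exists Q\in\QQ_M^+,\qquad\sup_{t\le t'\le t+L}\|u(t')-Q\|_{3(p-1)}\le\eps .$$
By \eqref{expand} and Proposition \ref{P:energy}, no two points of $\mathcal M_M^+$ differ by an element of $\mathcal C$. Since $\mathcal C\cap\HH^2$ is a nonempty open cone of $\HH^2$, the set $\mathcal M_M^+$ is nowhere dense in $\HH^2$. The same holds for the set $\mathcal M_M^-$ defined with $\QQ_M^-$.

Let $u$ be a bounded solution on $[0,\infty)$, with data in $\HH^2$, which does not scatter. By Step 1 and \eqref{Lq}, $\vec u(n)\in\mathcal M_M^\pm$ for some sign and some integers $M$ and $n$. The flow of \eqref{NLW} at time $n$ is a homeomorphism between open subsets of $\HH^2$. Thus $\vec u(0)$ belongs to a countable union of nowhere dense sets which does not depend on $u$. This proves Theorem \ref{T:generic}. \qed

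\end{document}
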